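\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

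\begin{document}

\title[Polynomial growth for NLS with bounded data]
{Polynomial growth for the defocusing nonlinear Schr\"odinger equations
with bounded initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing equation $i\dt u+\Delta u=|u|^{2k}u$ on $\R^d$,
$dk\ge3$, with bounded data of infinite energy. We construct global smooth
solutions, with arbitrarily small band-limited data, whose amplitude and local
energy exceed a fixed power of $t$ at every large time $t$. For random
band-limited data, the same lower bound holds almost surely for as long as the
solution exists. We also show that small band-limited periodic and
quasi-periodic data admit no uniform subpolynomial bound.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size, at large times, of solutions to the defocusing
nonlinear Schr\"odinger equation (NLS)
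\begin{equation}\label{NLS}
\begin{cases}
i\dt u+\Delta u=F(u):=|u|^{2k}u,\\
u|_{t=0}=f,
\end{cases}
\qquad (t,x)\in\R\times\R^d,
\end{equation}
where $k$ is a positive integer. The flow conserves the mass and the energy,
\[
\int|u|^2\,dx\qquad\text{and}\qquad
\int\Big(\frac12|\nabla u|^2+\frac1{2k+2}|u|^{2k+2}\Big)dx .
\]
For decaying or periodic data, the energy in a unit cube therefore stays bounded.
If $f$ is merely bounded, the supply of energy is infinite, and the question is
whether the flow can gather it in one place. We show that it can, at a polynomial
rate, even if $f$ is small and contains only low frequencies.

Subsection \ref{SS:bounded} describes the class of solutions and the earlier work.
The results are stated in Subsection \ref{SS:main}.

\subsection{Bounded solutions}\label{SS:bounded}

Let $C_b^\infty$ be the Fr\'echet space of functions on $\R^d$ that are bounded
together with all their derivatives.

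\begin{definition}
A \emph{solution} of \eqref{NLS} on an interval $I$ is a classical solution in
$C(I;C_b^\infty)$. A bounded function is \emph{$\eps$-band-limited} if its Fourier
transform is supported in $\{|\xi|\le\eps\}$.
\end{definition}

Band-limited functions belong to $C_b^\infty$ and extend to entire functions of
exponential type. For the local theory one uses the modulation spaces
$M^s=M^s_{\infty,1}$, $s=0,1,\dots$. They satisfy
$C_b^{s+d+1}\subset M^s\subset C_b^s$ and
\begin{equation}\label{mod}
\begin{gathered}
\|fg\|_{M^s}\les\|f\|_{M^s}\|g\|_{M^0}+\|f\|_{M^0}\|g\|_{M^s},\\
\|e^{it\Delta}f\|_{M^s}\les\jb t^{d/2}\|f\|_{M^s};
\end{gathered}
\end{equation}
see \cite{BGOR,BOk}. Hence each $f\in C_b^\infty$ has a unique maximal solution.

On the line, Oh \cite{Oh1} solved \eqref{NLS} locally for almost periodic data with
summable Fourier coefficients. In \cite{Oh2} he obtained global solutions, for every
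$k$, from limit periodic data that are very rapidly approximated by periodic ones.
His proof uses the conservation laws on longer and longer tori, and the resulting
bounds deteriorate with the period. Much more is known in the integrable case
$d=k=1$. There, Klaus \cite{Kl} and Kotani--Wang--Xu--Zhang \cite{KWXZ} recently
proved global well-posedness in classes containing $C_b^\infty$, and the solutions of
Boutet de Monvel--Egorova \cite{BE} and Fillman--Li--Luki\'c--Zhou \cite{FLLZ} are
almost periodic in space and time, hence uniformly bounded.

Dodson--Soffer--Spencer \cite{DSS} considered general bounded data, including random
sums of translates of a bump. They proved polynomial upper bounds on
$\|u(t)\|_{L^\infty}$ for the lattice equation and for a regularized nonlinearity.
They also recorded the general expectation that typical solutions of non-integrable
equations are unbounded in time unless a conservation law controls the maximum.
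We know of no earlier polynomial lower bound for the amplitude or the local energy of
a solution to \eqref{NLS} on the line with data in $C_b^\infty$.

A related question, due to Bourgain \cite{Bo2}, asks how fast energy can move to high
frequencies on a torus. Large finite growth of Sobolev norms on $\T^2$ was obtained in
\cite{CKSTT,GK}, and unbounded orbits on $\R\times\T^2$ in \cite{HPTV}. Chen \cite{Ch}
recently constructed infinite cascades on $\T^2$ and disproved Bourgain's conjecture of
subpolynomial growth. In all these settings the local energy remains bounded.

\subsection{Peaks and the main results}\label{SS:main}

\begin{definition}
A function $g$ is \emph{$A$-peaked} if there is a unit cube $Q\subset\R^d$ with
\[
\|g\|_{L^2(Q)}<1\qquad\text{and}\qquad\|g\|_{L^{2k+2}(Q)}>A .
\]
\end{definition}

Such a function has energy $\gtrsim A^{2k+2}$ in $Q$. For large $A$, the
Gagliardo--Nirenberg inequality on $Q$ also gives
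\[
\|g\|_{L^\infty}>A,\qquad \|\nabla^sg\|_{L^\infty}\gtrsim_s A^{1+2s/d},
\]
and, when $d=1$, $\|g\|_{H^1(Q)}\gtrsim A^2$. So the uniformly local $H^1$-norm used in
\cite{Oh2} is large as well.

Throughout the paper we assume that the equation is mass-supercritical:
\[
dk\ge3 .
\]
This includes every $k\ge3$ on the line, the quintic equation on $\R^2$, and the cubic
equation on $\R^3$. The following three theorems hold with an exponent
$\delta=\delta(d,k)>0$.

\begin{theorem}\label{T1}
For every $\eps>0$ there is an $\eps$-band-limited $f$ with
$\|f\|_{L^\infty}\le\eps$ such that the solution $u$ of \eqref{NLS} is global and $u(t)$
is $t^\delta$-peaked for all sufficiently large $t$. In particular,
\[
\|u(t)\|_{L^\infty}\ge t^\delta\qquad\text{for all sufficiently large }t.
\]
\end{theorem}

This behavior is typical in the following sense.

\begin{theorem}\label{T2}
Let $\ft g\in C_c^\infty((-\pi,\pi)^d)$ with $\ft g(0)\ne0$, and let
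\[
f=\sum_{\nu\in\Z^d}a_\nu\,g(\cdot-\nu),
\]
where the $a_\nu$ are independent and uniformly distributed in the unit disc. There is
$t_0=t_0(g)$ such that, almost surely, the maximal solution $u(t)$ is $t^\delta$-peaked
for every $t\ge t_0$ in its lifespan.
\end{theorem}

Note that $g$ may be arbitrarily small. Both theorems are deduced from a statement about
almost periodic data.

\begin{theorem}\label{T3}
Let $\eps>0$ and $T\ge T_0(\eps)$. There is an $\eps$-band-limited trigonometric
polynomial $f$ with $\|f\|_{L^\infty}\le T^{-\delta}$ whose solution exists on $[0,T]$ and
is $T^\delta$-peaked at time $T$. One can take $f$ periodic, with the same period in each
variable. When $d=1$, one can alternatively take $f$ quasi-periodic with frequency vector
proportional to $(1,2^{1/3},4^{1/3})$.
\end{theorem}

Thus a bound for periodic solutions that is independent of the period must grow at least
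like a power of time, however small and smooth the data are.

\begin{remark}
The linear flow can focus bounded data to height $t^{1/2}$; see \cite{DSS}.
Heuristically, the defocusing nonlinearity stops waves of frequency $K$ at height
$K^{1/k}$. For band-limited data, the frequencies needed for a high peak must therefore
be produced by the equation, and with only polynomial losses.
\end{remark}

\begin{remark}
The results have the following limitations. We do not compute $\delta$. The
mass-critical case $dk=2$ is not covered, because the series \eqref{series} below then
diverges. The solution in Theorem \ref{T1} is not almost periodic, and we do not obtain a
single almost periodic solution of unbounded amplitude. Theorem \ref{T2} does not assert
that the lifespan is infinite.
\end{remark}

Let us outline the proof of Theorem \ref{T3}. Under the linear flow, an array of bumps of
large period $2\pi N$ disperses and then reassembles after time $2\pi N^2$. This is the
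Talbot effect \cite{BK}. If the phases of the bumps form a geometric progression, the
array reassembles at a shifted position, so it behaves like a particle moving along a
line. Arrays interact essentially only when they reassemble at the same place, and then
they do so through the scattering operator on $\R^d$. We show that a fixed number of
collisions turns a fixed number of arrays into one array of nearly the same shape,
rescaled to frequencies larger by the factor $9/8$. A tree of $n$ generations of such
collisions raises the amplitude by $(9/8)^{n/k}$. It amplifies errors by at most $C^n$,
so we can take $N$ exponential in $n$.

Several ingredients come from elsewhere. Cascades organized in generations go back to
\cite{CKSTT}. The analysis near rational times follows Bourgain \cite{Bo1}, and the
comparison of concentrated periodic waves with Euclidean solutions follows
Ionescu--Pausader \cite{IP}. The operator $\N$ below is a continuous resonant
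nonlinearity as in \cite{FGH}. Lemma \ref{L:sample} is a form of Maurey's sampling
argument \cite{Pi}, and Lemma \ref{L:norm} is modeled on Klainerman's vector field
inequality \cite{Kla}.

We end the introduction with two continuity properties of the flow. They are used only
in Section \ref{S:global}.

\begin{lemma}\label{L:cont}
Let $I\ni0$ be a compact interval, and let $\rho\to\infty$.

\textup{(i)} Suppose that $v_\rho$ is bounded in $C(I;C_b^\infty)$, that
$(i\dt+\Delta)v_\rho-F(v_\rho)\to0$ in this space, and that $f_\rho-v_\rho(0)\to0$ in
$C_b^\infty$. Then the solution $u_\rho$ with data $f_\rho$ exists on $I$ for large
$\rho$, and $u_\rho-v_\rho\to0$ in $C(I;C_b^\infty)$.

\textup{(ii)} Suppose that $u_\rho$ and $u$ are solutions, bounded in $C(I;C_b^\infty)$,
and that $u_\rho(0)\to u(0)$ locally uniformly. Then $u_\rho\to u$ locally uniformly.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{mod}, Duhamel's formula and Gronwall's inequality, first in
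$M^0$ and then in each $M^s$.

For (ii), let $\zeta$ be a smooth cutoff equal to $1$ on $\{|x|\le1\}$ and supported in
$\{|x|\le2\}$. For $r\ge1$, put
$D_j(t)=\|\zeta(2^{-j}r^{-1}\cdot)(u_\rho-u)(t)\|_{H^j}$. The difference $u_\rho-u$ solves
a real-linear equation with coefficients bounded in $C_b^\infty$. Commuting with the
cutoff gives
\[
\sup_ID_j\les D_j(0)+r^{-1}\sup_ID_{j+1}.
\]
Moreover, $D_j\les r^{d/2}$ and $D_j(0)\to0$. After $d$ iterations,
$\limsup_\rho\sup_ID_0\les r^{-d/2}$. Letting $r\to\infty$ gives convergence in
$L^2_{\rm loc}$, and the bounds on the derivatives make it locally uniform.
\end{proof}

\section{Scattering and one step of the cascade}\label{S:step}

A solution in fewer variables is also a solution on $\R^d$, and it is peaked in the same
sense. For Theorems \ref{T1} and \ref{T3}, we may therefore assume that
\begin{equation}\label{cases}
d=1,\ k\ge3,\qquad\text{or}\qquad d=k=2,\qquad\text{or}\qquad d=3,\ k=1 .
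\end{equation}
In these cases $H^1(\R^d)\subset L^{4k+2}(\R^d)$.

We write $\T=\R/\Z$, $e(y)=e^{2\pi iy}$ and $\ft\psi(\xi)=\int e^{-ix\cdot\xi}\psi\,dx$.
A \emph{motion} is an operator $\psi\mapsto z\psi(\cdot-y)$ with $|z|=1$, and $y$ is its
\emph{shift}. The scaling of \eqref{NLS} enters through
\[
D\psi(x)=\lambda^{1/k}\psi(\lambda x),\qquad\lambda=9/8 .
\]
Let $\|\psi\|_{\Sigma^p}=\sum_{|a|+|b|\le p}\|x^a\partial^b\psi\|_{L^2}$, which is
equivalent to $\|\psi\|_{H^p}+\||x|^p\psi\|_{L^2}$, and put $\Sigma=\Sigma^{100}$. We have
\begin{equation}\label{decay}
|e^{is\Delta}\psi(x)|\les\jb s^{-d/2}\big\langle x/\jb s\big\rangle^{-4}
\|\psi\|_{\Sigma^6}.
\end{equation}
For $|s|\le1$ this follows from Sobolev's inequality. For $|s|\ge1$, write $e^{is\Delta}$
in terms of multiplication by $e^{i|x|^2/4s}$ and the Fourier transform, which are
uniformly bounded on $\Sigma^6$.

\subsection{The scattering operator}

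Let $X=L^\infty_tH^1_x\cap L^{2k}_tL^\infty_x$ on $\R\times\R^d$. The Strichartz estimates
\cite{KT} and Sobolev's inequality give $\|e^{it\Delta}\psi\|_X\les\|\psi\|_{H^1}$, and
H\"older's inequality gives
\begin{equation}\label{mult}
\|w_1\overline{w_2}\cdots w_{2k+1}\|_{L^1_tH^1_x}\les\prod_j\|w_j\|_X .
\end{equation}
Hence
\[
\N(\psi_1,\dots,\psi_{2k+1})=\int_\R e^{-it\Delta}\Big(e^{it\Delta}\psi_1\,
\overline{e^{it\Delta}\psi_2}\cdots e^{it\Delta}\psi_{2k+1}\Big)dt
\]
is a bounded real-multilinear map on $H^1$. We abbreviate $\N(\psi)=\N(\psi,\dots,\psi)$.

Fix a sufficiently small $\eta_0>0$. We call $\psi$ \emph{small} if
$\|D^{-j}\psi\|_{H^1}\le\eta_0$ for some $j\ge0$.

\begin{lemma}\label{L:scat}
Let $\psi$ be small and $0<\mu\le1$. There is a unique solution $w=W_\mu[\psi]\in X$ of
$i\partial_sw+\Delta w=\mu F(w)$ such that $\psi(s):=e^{-is\Delta}w(s)\to\psi$ in $H^1$ as
$s\to-\infty$. The limit $S_\mu\psi=\lim_{s\to+\infty}\psi(s)$ exists, and the following
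hold.

\textup{(i)} On the ball $\|\psi\|_{H^1}\le\eta_0$, the map $\psi\mapsto w\in X$ has bounded
derivatives of every order, and
\begin{gather*}
\|\psi(s)-\psi\|_{H^1}\les\mu\|\psi\|_{H^1}^{2k+1},\\
\|S_\mu\psi-\psi+i\mu\N(\psi)\|_{H^1}\les\|\psi\|_{H^1}^{4k+1}.
\end{gather*}

\textup{(ii)} We have $\|w\|_{L^{2k}_sL^\infty_x}\les1$. The map $S_\mu$ commutes with $D$
and with motions, and it preserves the $L^2$- and $\dot H^1$-norms.

\textup{(iii)} If $\psi\in\Sigma$, then
\[
\|\psi(s)\|_\Sigma\le e^{C\mu}\|\psi\|_\Sigma,\qquad
\|\partial_s\psi(s)\|_\Sigma\les\mu\jb s^{-3}\|\psi\|_\Sigma^{2k+1}.
\]
\end{lemma}

\begin{proof}
By \eqref{mult}, the Duhamel map from $s=-\infty$ is a polynomial contraction on a small
ball of $X$. This gives (i), and scaling extends the construction to all small $\psi$.
Uniqueness in $X$ follows by subdividing time. The $L^{2k}_sL^\infty_x$-norm is scale
invariant. The norm identities in (ii) follow from conservation of mass and energy, since
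the potential energy tends to zero as $s\to\pm\infty$.

For (iii), we use
\[
\|e^{-is\Delta}F(w)\|_\Sigma\les\|w\|_{L^\infty}^{2k}\|e^{-is\Delta}w\|_\Sigma .
\]
This is Moser's inequality, applied to $w$ and to $e^{-i|x|^2/4s}w$, because
$e^{is\Delta}xe^{-is\Delta}=e^{i|x|^2/4s}(2is\nabla)e^{-i|x|^2/4s}$. It shows that the
Picard iterates, and hence $\psi(s)$, are bounded in $\Sigma$. Gronwall's inequality gives
the first bound. The second follows from \eqref{decay} and $dk\ge3$.
\end{proof}

\subsection{A profile that reproduces itself}

Fix $\chi$ such that $\ft\chi$ is smooth, positive in the open unit ball, and zero outside
it. Put
\[
\psi_*=D^{-1}\N(\chi).
\]

\begin{lemma}\label{L:gain}
The function $\ft\psi_*$ is smooth, non-negative, supported in $\{|\xi|\le2k+1\}$, and
strictly positive on the closed unit ball.
\end{lemma}

\begin{proof}
As in the last proof, the integral defining $\N(\chi)$ converges absolutely in every
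$\Sigma^p$. Inserting the factor $e^{-\epsilon|t|}$, we find
\[
\ft{\N(\chi)}(\xi)=c\lim_{\epsilon\to0}\int_{\xi_1-\xi_2+\dots+\xi_{2k+1}=\xi}
\frac{\epsilon}{\epsilon^2+\Omega^2}\prod_j\ft\chi(\xi_j),
\]
where $c>0$ and $\Omega=|\xi|^2+\sum_j(-1)^j|\xi_j|^2$. It remains to show that this is
positive for $|\xi|\le\lambda$. It suffices to find a zero of $\Omega$ in the domain of
integration with all $|\xi_j|<1$ and $\xi_1\ne\xi_3$. Indeed, the gradient of $\Omega$
along the domain does not vanish there, so the nearby part of $\{|\Omega|<\epsilon\}$ has
measure $\gtrsim\epsilon$.

In the following choices, the unlisted $\xi_j$ are zero. If $|\xi|<1$, take $\xi_1=\xi$ and
$\xi_2=\xi_3\ne\xi$. Let $1\le|\xi|\le\lambda$. If $k\ge2$, take
$\xi_1=-\xi_3=\frac{\sqrt3}2\xi$ and $\xi_2=\xi_4=-\frac12\xi$, noting that
$\frac{\sqrt3}{2}\lambda<1$. If $k=1$ and $d=3$, take $\xi_1,\xi_3=\frac12(\xi\pm\xi')$
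with $\xi'\perp\xi$ and $|\xi'|=|\xi|$.
\end{proof}

So $\chi$ can be recovered from $\psi_*$ by a convolution, and $\N$ then returns
$D\psi_*$. The next lemma shows that errors can be corrected along the way. Let
$Q_0=[-\frac12,\frac12]^d$. Since $\psi_*(0)>0$, all sufficiently small $\sigma>0$ satisfy
\begin{equation}\label{lower}
\|\psi-\psi_*\|_{H^1}\le2\sigma\quad\Longrightarrow\quad
\|\psi\|_{L^{2k+2}(Q_0)}\gtrsim1 .
\end{equation}

\begin{lemma}\label{L:correct}
There are $\sigma>0$ satisfying \eqref{lower} and $K,Y>0$ with the following property. For
every $\psi$ in
\[
\cB=\{\psi:\|\psi-\psi_*\|_{H^1}\le\sigma\},
\]
there is a function $\kappa$ supported in $\{|y|\le Y\}$ such that $\|\kappa\|_{L^1}\le K$ and
\[
\|D^{-1}\N(\kappa*\psi)-\psi_*\|_{H^1}\le\sigma/2 .
\]
\end{lemma}

\begin{proof}
Define $\kappa_*$ by $\ft\kappa_*=\ft\chi/\ft\psi_*\in C_c^\infty$. The polynomial map
$\psi\mapsto D^{-1}\N(\kappa_**\psi)$ fixes $\psi_*$. We claim that its derivative $L$ at
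$\psi_*$ is compact on $H^1$. If $g_j\rightharpoonup0$ in $H^1$, then for each $t$ the
functions $e^{it\Delta}\kappa_**g_j$ and their gradients tend to zero pointwise and
boundedly. Their products with $2k$ factors $e^{it\Delta}\chi$ or
$\overline{e^{it\Delta}\chi}$ therefore tend to zero in $H^1$. These products are
$O(\jb t^{-dk})$ in $H^1$, so $Lg_j\to0$ by dominated convergence.

Consequently, there is a finite set of Schwartz functions such that every $g$ in the unit
ball of $H^1$ satisfies $\|L(g-g')\|_{H^1}\le\frac18$ for some $g'$ in this set. Given
$\psi=\psi_*+\sigma g$, choose such a $g'$ and put
\[
\ft{\kappa'}=\ft\kappa_*\,\ft{g'}/\ft\psi_*,\qquad\kappa=\kappa_*-\sigma\kappa' .
\]
Then $\kappa*\psi=\kappa_**\big(\psi_*+\sigma(g-g')\big)-\sigma^2\kappa'*g$. Hence
\[
\|D^{-1}\N(\kappa*\psi)-\psi_*\|_{H^1}\le\sigma/8+C\sigma^2\le\sigma/4
\]
once $\sigma$ is fixed small enough. Only finitely many Schwartz kernels $\kappa$ occur.
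Truncating them to a large ball changes the left side by at most $\sigma/4$.
\end{proof}

The construction will supply moved copies of $\psi$, not convolutions of it. We imitate the
convolution by using many copies. For $r\ge2$, let $\Xi$ be the set of
$(h_1,\dots,h_{2k+1})\in\Z^{2k+1}$ with $1\le|h_j|\le r$ and $h_1-h_2+\dots+h_{2k+1}=0$.
Then $|\Xi|\sim r^{2k}$.

\begin{lemma}\label{L:sample}
For $\psi$ and $\kappa$ as in Lemma \ref{L:correct}, there are motions $A_h$,
$1\le|h|\le r$, with shifts of size at most $Y$, such that
\[
\bigg\|\frac{-iK^{2k+1}}{|\Xi|}\sum_{\Xi}\N(A_{h_1}\psi,\dots,A_{h_{2k+1}}\psi)
-\N(\kappa*\psi)\bigg\|_{H^1}\les r^{-1/2}.
\]
\end{lemma}

\begin{proof}
Define a random motion $A$ as follows. Draw $y$ with density $|\kappa(y)|/K$ and put
$z=i\kappa(y)/|\kappa(y)|$. With the remaining probability, take $y=0$ and $z=\pm1$ with
equal chances. Then $\mathbb E A\psi=iK^{-1}\kappa*\psi$. Let the $A_h$ be independent
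copies of $A$.

All terms of the sum are bounded in $H^1$. A term with distinct indices has expectation
$iK^{-2k-1}\N(\kappa*\psi)$, and only $O(r^{2k-1})$ terms have a repeated index. Two terms
with no common index are independent, and only $O(r^{4k-1})$ pairs of terms have a common
index. The square of the left side thus has expectation $O(r^{-1})$.
\end{proof}

\subsection{One generation}

For $q\ge1$, put
\[
\gamma_q=\begin{cases}q^{-d/2},&q\text{ odd},\\(2/q)^{d/2},&q\text{ even},\end{cases}
\qquad\mu_q=\gamma_q^{2k}\le1 .
\]
Since $dk\ge3$,
\begin{equation}\label{series}
\sum_{q\ge1}q\,\mu_q<\infty .
\end{equation}
Given $R\ge1$, let $\cS$ be obtained by applying $S_{\mu_q}$ successively for all reduced
fractions $a/q\in(0,1)$ with $q\le R$, taken in increasing order. This map will describe
the self-interaction of an array between two full revivals. It commutes with $D$ and with
motions, and it preserves the $L^2$- and $\dot H^1$-norms. By \eqref{series},
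\begin{equation}\label{self}
\|\cS\psi-\psi\|_{H^1}\les\|\psi\|_{H^1}^{2k+1}\qquad\text{if }\|\psi\|_{H^1}\le\eta_0,
\end{equation}
uniformly in $R$.

\begin{proposition}\label{P:step}
There is $r$ such that, for every sufficiently small $\eta>0$, there is an integer $J\ge1$
with the following property, for all $R$. Let $\psi\in\cB$, and let $A_h$ be as in Lemma
\ref{L:sample}. Define $a_1=\cS(\eta\psi)$, $a_{i+1}=\cS S_1a_i$, $b_0=0$, and
\begin{equation}\label{rec}
b_i=\int_\T S_1\Big(\cS b_{i-1}+\sum_{1\le|h|\le r}e(h\vt)A_ha_i\Big)d\vt,
\qquad1\le i\le J .
\end{equation}
Then all arguments of $S_1$ and $\cS$ have $H^1$-norm at most $\eta_0$, and
$\eta^{-1}D^{-1}b_J\in\cB$.
\end{proposition}

\begin{proof}
All estimates are in $H^1$, with constants independent of $r$, $\eta$, $R$ and $\psi$. Put
$\beta=K^{-2k-1}|\Xi|\eta^{2k}$ and $J=\lfloor1/\beta\rfloor$. The $a_i$ all have the same
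norm, so Lemma \ref{L:scat} and \eqref{self} give
\[
a_i-\eta\psi=O(J\eta^{2k+1})=O(r^{-2k}\eta).
\]
Suppose that $\|b_{i-1}\|_{H^1}\le(\|\N(\kappa*\psi)\|_{H^1}+1)\eta$. The argument of $S_1$ in
\eqref{rec} is then $O(r\eta)$, and we expand $S_1$ by Lemma \ref{L:scat}\,(i). The linear
term contributes $\cS b_{i-1}=b_{i-1}+O(\eta^{2k+1})$. In the term of degree $2k+1$, only
$O(r^{2k-1})$ of the monomials containing $\cS b_{i-1}$ survive the integration in $\vt$.
The other surviving monomials are indexed by $\Xi$, and replacing $a_i$ by $\eta\psi$ in
them costs $O(\eta^{2k+1})$ in total. The remainder is $O((r\eta)^{4k+1})$. By Lemma
\ref{L:sample},
\[
b_i-b_{i-1}=\beta\eta\Big(\N(\kappa*\psi)+O\big(r^{-1/2}+r^{2k+1}\eta^{2k}\big)\Big).
\]
Choose $r$ large and then $\eta$ small. The assumed bound on $b_i$ then propagates up to
$i=J$, and $\eta^{-1}D^{-1}b_J$ lies within $\sigma/2$ of $D^{-1}\N(\kappa*\psi)$. Lemma
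\ref{L:correct} completes the proof.
\end{proof}

We fix $r$, $\eta$ and $J$ from now on, with $\eta$ so small that also
\begin{equation}\label{observe}
\big\|\eta^{-1}W_1[\cS(\eta\psi)](0)-\psi_*\big\|_{H^1}\le2\sigma
\qquad\text{for all }\psi\in\cB .
\end{equation}
Starting from $\psi^0=\psi_*$, the proposition produces $\psi^1,\psi^2,\ldots\in\cB$, where
$\psi^{j+1}=\eta^{-1}D^{-1}b_J$ is obtained from $\psi^j$ with motions $A_h=A_h(\psi^j)$.
We put
\begin{equation}\label{phij}
\phi_j=\eta D^j\psi^j,\qquad A^j_h=D^jA_h(\psi^j)D^{-j}.
\end{equation}
The motion $A_h^j$ has a shift of size at most $\lambda^{-j}Y$.

\section{Revivals and Sobolev spaces on a large torus}\label{S:torus}

Fix an integer $N\ge R^2$ and $\al\in\R^2$. We work with functions $U(x,\ph,\ph')$ on
$\R^d\times\T^2\times\T^2$ such that
\[
U(x+2\pi N\nu,\ph,\ph')=U(x,\ph+\nu_1\al,\ph'),\qquad\nu\in\Z^d .
\]
These are functions on a torus $\mathcal M$ of dimension $d+4$, and $L^2(\mathcal M)$ refers
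to Lebesgue measure on $[0,2\pi N]^d\times\T^4$. The operators $\nabla$ and $\Delta$ act only
on $x$. A smooth solution of NLS on $\mathcal M$ thus gives a solution on $\R^d$ for each fixed
$(\ph,\ph')$.

\subsection{Arrays}

A \emph{line} is a map $\ell(\tau)=l+\tau m$ with $l,m\in\Z^2$, and we write
$\jb\ell=1+|l|+|m|$. The \emph{array} on $\ell$ with profile $\psi$ is the linear solution
\begin{align*}
E_\ell[\psi](t)=e(l\cdot\ph'+m\cdot\ph)\sum_{\nu\in\Z^d}&
e\big((m\cdot\al)(\nu_1+l\cdot\al)\big)\\
&\times(e^{it\Delta}\psi)\big(x-2\pi N(\nu+2(l\cdot\al)\ee_1)\big),
\end{align*}
where $\ee_j$ is the $j$th coordinate vector. Let $t_\tau=2\pi N^2\tau$. For $\tau=a/q$ in
lowest terms, let
\[
\cZ_\ell(\tau)=2\pi N\big(q^{-1}\Z^d+2(\ell(\tau)\cdot\al)\ee_1\big).
\]

\begin{lemma}\label{L:talbot}
For $\tau=a/q$ in lowest terms,
\begin{equation}\label{talbot}
E_\ell[\psi](t_\tau+s)=\sum_{y\in\cZ_\ell(\tau)}c_y\,(e^{is\Delta}\psi)(x-y),
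\end{equation}
where $c_y$ does not depend on $s$, $x$ or $\psi$, and $|c_y|\in\{0,\gamma_q\}$. If $q=1$ and
$y=2\pi N(\nu+2(\ell(\tau)\cdot\al)\ee_1)$, then
\begin{equation}\label{phase}
c_y=e\big(l\cdot\ph'+m\cdot\ph+(m\cdot\al)(\nu_1+\ell(\tau)\cdot\al)\big).
\end{equation}
\end{lemma}

\begin{proof}
We may take $s=0$. Let $\theta=m\cdot\al$, $\beta=l\cdot\al$ and
$\xi_\nu=(\nu+\theta\ee_1)/N$. By Poisson summation, the sum defining $E_\ell[\psi](0)$ equals
\[
(2\pi N)^{-d}\sum_{\nu\in\Z^d}\ft\psi(\xi_\nu)\,e^{i\xi_\nu\cdot x}\,
e(-2\beta\nu_1-\beta\theta).
\]
The flow up to time $t_\tau$ multiplies the $\nu$th term by
$e(-\tau|\nu|^2)\,e(-2\tau\theta\nu_1-\tau\theta^2)$. The second factor replaces $\beta$ by
$\beta+\tau\theta=\ell(\tau)\cdot\al$. The first factor is $1$ if $q=1$. In general it equals
$\sum_{b\in(\Z/q\Z)^d}g_b\,e(-b\cdot\nu/q)$, where $g_b$ is a product of $d$ normalized
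quadratic Gauss sums, so that $|g_b|\in\{0,\gamma_q\}$. Up to a unimodular constant, the
multiplier $e(-b\cdot\nu/q)$ is translation by $2\pi Nb/q$.
\end{proof}

By Dirichlet's theorem, every $t$ can be written as $t_{a/q}+s$ with $(a,q)=1$, $q\le N$ and
$|s|\le2\pi N/q$. Let $\omega(t)\le1$ be the least value of $(q\jb s)^{-d/2}$ over such
representations. The points of $\cZ_\ell(a/q)$ are then $\gtrsim\jb s$ apart, so \eqref{decay}
and \eqref{talbot} give
\begin{equation}\label{weyl}
\|E_\ell[\psi](t)\|_{L^\infty}\les\omega(t)\|\psi\|_{\Sigma^6}.
\end{equation}
A \emph{window} is an interval $I_\tau=[t_\tau-R,t_\tau+R]$, where $\tau$ has denominator at
most $R$. The windows are disjoint. Since $dk\ge3$, summing over the fractions gives, for every
$j\in\Z$,
\begin{equation}\label{omega}
\int_{t_j}^{t_{j+1}}\omega^{2k}\,dt\les1,\qquad
\int_{[t_j,t_{j+1}]\setminus\bigcup I_\tau}\omega^{2k}\,dt\les R^{-1}.
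\end{equation}

\subsection{Vector fields}

We need the decay \eqref{weyl} for error terms as well. For $1\le j\le d$, consider the twisted
Galilean transformation
\[
\cG_jU(x,\ph,\ph')=e^{ix_j/N-it/N^2}\,U\big(x-2t\ee_j/N,\ \ph,\ \ph'-2\delta_{j1}\al\big).
\]
Let $\Gamma$ range over the derivatives in $x$, $\ph$, $\ph'$ and the operators $N(\cG_j-1)$.
All of them commute with $i\dt+\Delta$. We define the time-dependent norms
\[
\|U\|_p=\sum_{|\beta|\le p}\|\Gamma^\beta U\|_{L^2(\mathcal M)},
\]
where $\Gamma^\beta$ runs over the words of length at most $p$. For fixed $N$, this norm is
equivalent to the $H^p(\mathcal M)$-norm.

\begin{lemma}\label{L:norm}
The following hold, uniformly in $t$, $N$ and $\al$:
\begin{align}
\|E_\ell[\psi](t)\|_p&\les\jb\ell^p\|\psi\|_{\Sigma^{p+6}},\label{n1}\\
\|U\|_{L^\infty}&\les\omega(t)\|U\|_9,\label{n2}\\
\|U\|_p^2&\les\|U\|_0\|U\|_{2p},\label{n3}\\
\|U_1\overline{U_2}\cdots U_{2k+1}\|_p&\les\omega(t)^{2k}\prod_j\|U_j\|_p
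\qquad(p\ge18).\label{n4}
\end{align}
Moreover, let $\cL Z=(k+1)|V|^{2k}Z+k|V|^{2k-2}V^2\overline Z$ be the derivative of $F$ at $V$.
Then, for $1\le|\beta|\le18$,
\begin{equation}\label{n5}
\|\Gamma^\beta\cL Z-\cL\Gamma^\beta Z\|_0\les\omega(t)^{2k}\|V\|_{27}^{2k}\|Z\|_{|\beta|-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $N(\cG_j-1)E_\ell[\psi]=E_\ell[N(e^{ix_j/N}-1)\psi]$, and multiplication by
$N(e^{ix_j/N}-1)$ is uniformly bounded from $\Sigma^{p+1}$ to $\Sigma^p$. Derivatives in $x$ fall
on $\psi$, and derivatives in $\ph,\ph'$ give factors $O(\jb\ell)$. So \eqref{n1} reduces to
$p=0$ and, by unitarity, to $t=0$, where it follows from \eqref{decay}.

For \eqref{n2}, write $e^{-it\Delta}U=\sum_\ell e(l\cdot\ph'+m\cdot\ph)v_\ell(x)$. Take
$\zeta\in C_c^\infty((-\frac34,\frac34)^d)$ whose integer translates sum to $1$, and put
\[
\psi_\ell(x)=e\big(-(m\cdot\al)(l\cdot\al)\big)\,\zeta\Big(\frac x{2\pi N}\Big)\,
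v_\ell\big(x+4\pi N(l\cdot\al)\ee_1\big).
\]
Then $U=\sum_\ell E_\ell[\psi_\ell](t)$. On the support of $\psi_\ell$ we have
$|x_j|\les N|e^{ix_j/N}-1|$. Hence Parseval's identity in $(\ph,\ph')$ gives
$\sum_\ell\jb\ell^6\|\psi_\ell\|_{\Sigma^6}^2\les\|U\|_9^2$. Now apply \eqref{weyl} and the
Cauchy--Schwarz inequality on $\Z^4$.

The operator $\cG_j$ is unitary. It commutes with every $\Gamma$, except that
$\partial_{x_j}\cG_j=\cG_j(\partial_{x_j}+i/N)$. So $\cG_j^{\pm1}$ is uniformly bounded for each
norm $\|\cdot\|_p$. The adjoint of $\Gamma$ is $-\Gamma$ or $-\cG_j^{-1}\Gamma$, and \eqref{n3}
follows.

Finally,
\[
\cG_j\big(U_1\overline{U_2}\cdots U_{2k+1}\big)
=\cG_jU_1\,\overline{\cG_jU_2}\cdots\cG_jU_{2k+1}.
\]
Changing one factor at a time gives a Leibniz rule for $N(\cG_j-1)$, in which some of the
undifferentiated factors acquire a $\cG_j$. After $p$ applications of the Leibniz rules, at most
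one factor carries more than $p/2$ of the operators $\Gamma$. Estimating $2k$ factors by
\eqref{n2} gives \eqref{n4}. For \eqref{n5}, always change the factor containing $Z$ first. The
term in which every $\Gamma$ falls on $Z$ is then exactly $\cL\Gamma^\beta Z$. In the other
terms, apply \eqref{n2} to the factors containing $V$.
\end{proof}

\section{Growth in polynomial time}\label{S:tree}

In this section we prove Theorem \ref{T3}. Let $\Lambda$ be a large integer, let $n$ be large
depending on $\Lambda$, and put
\[
H=2^n,\qquad R=\Lambda^n,\qquad N=R^{16},\qquad t_*=t_{nJ+1}.
\]
\emph{The constants $C$ below do not depend on $n$ or $\Lambda$.} Thus we may assume that each of
the finitely many factors $C^n$ that occur is at most any fixed positive power of $R$.

Taking norms in $\mathbb Q(2^{1/3})$ shows that $\al=(2^{1/3},4^{1/3})$ satisfies
\begin{equation}\label{dioph}
\operatorname{dist}(z\cdot\al,\Z)>c|z|^{-2}\qquad\text{for }z\in\Z^2,\ 0<|z|\le N,
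\end{equation}
with an absolute constant $c>0$. So does every sufficiently close rational vector. We use either
choice. The first will give quasi-periodic data, and the second periodic data.

\subsection{The tree of collisions}

A \emph{vertex} is a word $v$ of length at most $n$ in the letters $(i,h)$, where $1\le i\le J$
and $1\le|h|\le r$. Its \emph{generation} is $n$ minus its length. A \emph{collision} is a pair
$c=(v,i)$, where $v$ has generation $j\ge1$ and $1\le i\le J$. It takes place at time
\[
\tau_c=(j-1)J+i .
\]
Given vectors $z_c\in\Z^2$, we define lines recursively. The empty word has the line
$\ell_\emptyset=0$. For $c=(v,i)$ and $h\in\Z$, put
\[
\ell_{c,h}(\tau)=\ell_v(\tau)+h(\tau-\tau_c)z_c ,
\]
and let $\ell_{v(i,h)}=\ell_{c,h}$ for $1\le|h|\le H$. The \emph{lines of the tree} are
$\ell_\emptyset$ and these lines $\ell_{v(i,h)}$. There are at most $C^n$ of them. The lines
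$\ell_{c,h}$ with $|h|\le H$, including $\ell_{c,0}=\ell_v$, are said to \emph{take part} in $c$.
At any given time, a line takes part in at most one collision.

\begin{lemma}\label{L:lines}
The $z_c$ can be chosen, with $|z_c|\le C^n$, so that two lines of the tree with different words
agree at a time $\tau\in\R$ only if both take part in one collision $c$ and $\tau=\tau_c$.
\end{lemma}

\begin{proof}
The difference of the two lines is $\sum_cn_c(\tau-\tau_c)z_c$, with integers $n_c$ that do not
depend on the $z_c$. If both lines take part in one collision $c$, then only $n_c$ is non-zero,
and it suffices that $z_c\ne0$.

Otherwise, we claim that there are $c,c'$ with $n_cn_{c'}\ne0$ and $\tau_c\ne\tau_{c'}$. Let $v$
be the longest common prefix of the two words. If they continue with letters $(i,h)$ and
$(i',h')$, where $i\ne i'$, take $c=(v,i)$ and $c'=(v,i')$. In the remaining cases, $n_c\ne0$ for
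exactly one collision $c=(v,i)$. Since the lines do not both take part in $c$, one word has a
second letter after $v$. That letter gives a collision $c'$ with $n_{c'}\ne0$ and
$\tau_{c'}<\tau_c$.

It follows that $\det\big(\sum n_cz_c,\sum n_c\tau_cz_c\big)$ is a non-zero quadratic polynomial
in the coordinates of the $z_c$. Where it does not vanish, the two lines never agree. The product
of these polynomials over all such pairs has degree at most $C^n$. It is therefore non-zero at
some point whose coordinates are positive integers not exceeding $C^n+1$.
\end{proof}

All lines of the tree now satisfy $\jb\ell\le C^n$. Let $\tau=a/q\in(0,nJ+1]$ with $q\le R$. We
divide the lines of the tree into \emph{groups} at time $\tau$. The lines taking part in one
collision at time $\tau$ form a group, and each other line forms a group by itself. Lines in the
same group have the same set $\cZ_\ell(\tau)$. For lines in different groups, \eqref{dioph} with
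$z=2q(\ell(\tau)-\ell'(\tau))$ gives
\begin{equation}\label{sep}
\operatorname{dist}\big(\cZ_\ell(\tau),\cZ_{\ell'}(\tau)\big)\ge C^{-n}NR^{-3}\ge N^{1/2}.
\end{equation}
Distinct points of a single $\cZ_\ell(\tau)$ are also at least $N^{1/2}$ apart.

\subsection{An approximate solution}

We define $V$ on $[R,t_*]$, using the windows $I_\tau$ with $0<\tau\le nJ+1$. Between windows,
\[
V=\sum_\ell E_\ell[\psi_\ell],
\]
where $\ell$ runs over the lines of the tree and the profiles $\psi_\ell$ are constant in time. In
the window $I_\tau$, $\tau=a/q$, write $t=t_\tau+s$. There $V$ is a sum over the groups, and the
profiles are updated as follows.

\smallskip\noindent$\bullet$ \textbf{A single line $\ell$.} Let $w=W_{\mu_q}[\psi_\ell]$. The
contribution to $V$ is
\begin{equation}\label{single}
E_\ell[e^{-is\Delta}w(s)](t)=\sum_{y\in\cZ_\ell(\tau)}c_y\,w(s,x-y).
\end{equation}
After the window, $\psi_\ell$ is replaced by $S_{\mu_q}\psi_\ell$.

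\smallskip\noindent$\bullet$ \textbf{A collision $c$.} Let
$\Psi(\vt)=\sum_{|h|\le H}e(h\vt)\psi_{\ell_{c,h}}$ and $w^\vt=W_1[\Psi(\vt)]$. Let $\psi_h(s)$ be
the $h$th Fourier coefficient in $\vt$ of $e^{-is\Delta}w^\vt(s)$. The contribution to $V$ is
\begin{equation}\label{coll}
\sum_{h\in\Z}E_{\ell_{c,h}}[\psi_h(s)](t)
=\sum_{y\in\cZ_{\ell_{c,0}}(\tau)}c_y\,w^{\vt_y}(s,x-y).
\end{equation}
The identity holds because, by \eqref{phase}, the coefficient of $\ell_{c,h}$ at $y$ has the form
$c_y\,e(h\vt_y)$, with $|c_y|=1$ and with $c_y,\vt_y$ independent of $h$. After the window,
$\psi_{\ell_{c,h}}$ is replaced by $\psi_h(+\infty)$ for $|h|\le H$. The other coefficients are
discarded.

\smallskip
We call the terms on the right of \eqref{single} and \eqref{coll} \emph{bumps}. Since
$\mu_q=\gamma_q^{2k}$, every bump is an exact solution of NLS.

It remains to choose the initial profiles. Recall \eqref{phij}. Define motions by
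$A_\emptyset=\mathrm{Id}$ and $A_{v(i,h)}=A_vA^j_h$ when $v$ has generation $j+1$. At time $R$, the
line of a vertex $v$ of generation $0$ carries the profile $A_v\phi_0$, and all other lines carry
$0$. We claim that
\begin{equation}\label{induct}
\psi_{\ell_v}=A_v\phi_j\quad\text{just after }I_{jJ},
\quad\text{for every vertex $v$ of generation $j$.}
\end{equation}
Assume this for $j$, and let $v$ have generation $j+1$. Its line carries $0$ until its first
collision. The line $\ell_{v(i,h)}$, $1\le|h|\le r$, is in a group by itself for $jJ<\tau<jJ+i$. It
therefore enters the collision $(v,i)$ with profile $A_vD^jA_ha_i$, in the notation of Proposition
\ref{P:step} with $\psi=\psi^j$. The lines with $r<|h|\le H$ enter with profile $0$. By
\eqref{rec}, $\ell_v$ leaves this collision with profile $A_vD^jb_i$. Taking $i=J$ proves
\eqref{induct} for $j+1$.

This argument also shows that each $\Psi$ is a trigonometric polynomial of degree at most $r$ with
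$\|D^{-j}\Psi(\vt)\|_{H^1}\le\eta_0$ for some $j<n$. By Lemma \ref{L:scat}\,(ii), all outgoing
profiles are small and remain small. Hence $V$ is well defined.

\begin{lemma}\label{L:approx}
Let $\cR=(i\dt+\Delta)V-F(V)$ away from the endpoints of the windows. Then $\|V\|_{36}\le C^n$, and
for every $p\ge1$,
\[
\mathrm{Err}:=\int_R^{t_*}\|\cR\|_{18}\,dt+\sum_{\rm jumps}\|V(t+)-V(t-)\|_{18}
\le C^n\big(R^{-1}+C_pH^{-p}\big),
\]
where $C$ does not depend on $p$.
\end{lemma}

\begin{proof}
The shifts of the $A_v$ are bounded, so the initial profiles are bounded in $\Sigma$. By Lemma
\ref{L:scat}\,(iii), a window multiplies $\max_\ell\|\psi_\ell\|_\Sigma$ by at most $e^{C\mu_q}$;
this includes the collisions, where $q=1$ and at most $2r+1$ incoming profiles are non-zero. By
\eqref{series},
\begin{equation}\label{summu}
\sum_{\rm windows}\mu_q\le Cn .
\end{equation}
So all profiles, and their $s$-derivatives inside the windows, are bounded by $C^n$ in $\Sigma$.

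Consider a collision. By Lemma \ref{L:scat}\,(i) and $H^1\subset L^{4k+2}$, applied before
rescaling by $D^j$, the $p$th derivatives in $\vt$ of $w^\vt(s)$ and $F(w^\vt(s))$ are bounded by
$C_pC^n$ in $L^2$. This gives decay of their Fourier coefficients in $L^2$. Interpolating with the
bounds in $\Sigma$, we get, for every $p$,
\begin{equation}\label{harm}
\|\psi_h(s)\|_{\Sigma^{50}}+\|\partial_s\psi_h(s)\|_{\Sigma^{50}}\le C_pC^n\jb h^{-p}.
\end{equation}
Since $\jb{\ell_{c,h}}\le C^n\jb h$, \eqref{n1} yields
\begin{equation}\label{Vbound}
\|V\|_{36}+\|(i\dt+\Delta)V\|_{36}\le C^n .
\end{equation}

Outside the windows, $\cR=-F(V)$. By \eqref{n4} and \eqref{omega}, these times contribute at most
$C^nR^{-1}$ to $\mathrm{Err}$.

At an endpoint of a window, the profile on each line of the tree jumps by at most $C^n\mu_qR^{-2}$
in $\Sigma$, by Lemma \ref{L:scat}\,(iii). The terms with $|h|>H$ are estimated by \eqref{harm}. By
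\eqref{n1} and \eqref{summu}, the jumps contribute at most $C^n(R^{-2}+C_pH^{-p})$.

Inside a window, \eqref{decay} and \eqref{sep} show that, at every point $x$,
\begin{equation}\label{far}
\sum_{|y-x|\ge N^{1/2}/8}|\text{bump centered at }y|\le C^nR^4N^{-2}\le N^{-1},
\end{equation}
and at most one bump is omitted from this sum. Let $G$ be the sum of the moduli of all bumps. By
\eqref{decay},
\[
\|G\|_{L^\infty}\le C^n(q\jb s)^{-d/2},\qquad\|G\|_{L^1(\mathcal M)}\le C^n(q\jb s)^{d/2},
\]
so $\|G\|_0\le C^n$. Since each bump solves NLS, \eqref{far} gives $|\cR|\les N^{-1}G^{2k}$. Hence
$\|\cR\|_0\le C^nN^{-1}$. Also $\|\cR\|_{36}\le C^n$ by \eqref{Vbound} and \eqref{n4}, so
\eqref{n3} gives $\|\cR\|_{18}\le C^nN^{-1/2}$. The windows have total length $O(nR^3)$, and
$N^{1/2}=R^8$.
\end{proof}

\subsection{Stability}

Remnants of all earlier generations reassemble in every window. For this reason, Gronwall's
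inequality with $\|V\|_{L^\infty}^{2k}$ would lose a factor $e^{Cn^2}$, which is too large. We
use instead the fact that different generations reassemble far from each other.

\begin{lemma}\label{L:lin}
Every solution of $(i\dt+\Delta)Z=\cL Z$ satisfies $\|Z(t)\|_0\le C^n\|Z(t')\|_0$ for
$R\le t'\le t\le t_*$.
\end{lemma}

\begin{proof}
Write $\cL Z=aZ+b\overline Z$, where $a$ is real and $|b|=k|V|^{2k}$. By \eqref{n2} and
\eqref{omega}, the integral of $\|b\|_{L^\infty}$ over the complement of the windows is at most
$C^n/R\le1$. These times contribute a bounded factor.

Fix a window $I_\tau$. By \eqref{Vbound} and \eqref{n2}, the functions $a$, $b$, $\dt b$ and the
spatial derivatives of $a,b$ of order at most two are bounded by $C^n$. For each group $\mathfrak g$,
let $\zeta_{\mathfrak g}(x)\in[0,1]$ be a periodic cutoff that equals $1$ within distance
$N^{1/2}/8$ of the corresponding set $\cZ_\ell(\tau)$, vanishes beyond distance $N^{1/2}/4$, and has
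gradient $O(N^{-1/2})$. These cutoffs have disjoint supports. Put
\[
\Phi(t_\tau+s,x)=C_0\,\mu_q\sum_{\mathfrak g}\zeta_{\mathfrak g}(x)
\int_{-R}^s\sup_\vt\|w_{\mathfrak g}^\vt(s')\|_{L^\infty}^{2k}\,ds',
\]
where $w^\vt_{\mathfrak g}$ is the solution in \eqref{single} or \eqref{coll}. Each integral is
$O(1)$ by Lemma \ref{L:scat}. For a collision, this uses
$\sup_\vt|w^\vt|\le\int_\T(|w^\vt|+|\partial_\vt w^\vt|)\,d\vt$ and the scale invariance of
$L^{2k}_sL^\infty_x$. For a suitable constant $C_0$, \eqref{far} now gives
\begin{equation}\label{weight}
0\le\Phi\le C\mu_q,\qquad|\nabla\Phi|\les N^{-1/2},\qquad2|b|\le\dt\Phi+CN^{-1}.
\end{equation}

Let $M=N^{1/4}$. Choose smooth real even functions $p_\pm$ with $p_-^2+p_+^2=1$, such that $p_+=0$
near the origin and $p_+=1$ outside a compact set. Put $Z_\pm=p_\pm(-i\nabla/M)Z$. These multipliers
commute with conjugation, and their commutators with $a$ and $b$ are $O(C^n/M)$ on
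$L^2(\mathcal M)$. Thus
\[
(i\dt+\Delta)Z_\pm=aZ_\pm+b\overline{Z_\pm}+O_{L^2}\big(C^nM^{-1}\|Z\|_0\big).
\]
For the low frequencies, \eqref{weight} and $\|\nabla Z_-\|_0\les M\|Z\|_0$ give
\[
\frac d{dt}\int e^{-\Phi}|Z_-|^2\le C^n\big(M^{-1}+MN^{-1/2}\big)\|Z\|_0^2 .
\]
For the high frequencies,
\[
\frac d{dt}\int|Z_+|^2=-2\operatorname{Im}\int\overline b\,Z_+^2+O\big(C^nM^{-1}\|Z\|_0^2\big).
\]
We remove the first term by a normal form. Let $B=\int\overline b\,Z_+\,\Delta^{-1}Z_+$. Then
$|B|\le C^nM^{-2}\|Z\|_0^2$. Using the equation and integrating by parts twice, we find
\[
\frac{dB}{dt}=2i\int\overline b\,Z_+^2+O\big(C^nM^{-1}\|Z\|_0^2\big),
\]
because every other term retains a factor $\Delta^{-1}$ or $\nabla\Delta^{-1}$ at frequency
$\gtrsim M$. These computations are valid for smooth $Z$, which suffices by density.

Therefore $\mathcal E=\int e^{-\Phi}|Z_-|^2+\int|Z_+|^2-\operatorname{Re}B$ satisfies, with
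$\epsilon=C^nN^{-1/4}=C^nR^{-4}$,
\[
e^{-C\mu_q-\epsilon}\|Z\|_0^2\le\mathcal E\le e^{\epsilon}\|Z\|_0^2,\qquad
\frac{d\mathcal E}{dt}\le\epsilon\,\mathcal E .
\]
On any subinterval of the window, $\|Z\|_0$ thus grows by at most the factor
$\exp(C\mu_q+C^nR^{-3})$. There are $O(nR^2)$ windows, and \eqref{summu} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The function $V(R)$ is smooth on $\mathcal M$. Let $U$ be the solution of NLS on $\mathcal M$ with
$U(R)=V(R)$. Since $H^{18}(\mathcal M)$ is an algebra, $U$ exists and is smooth for as long as
$\|U\|_{18}$ stays bounded. The difference $Z=U-V$ has the jumps of $-V$, and otherwise solves
\[
(i\dt+\Delta)Z=\cL Z+\mathcal Q-\cR .
\]
By \eqref{n4}, $\|\mathcal Q\|_{18}\le C^n\omega^{2k}\|Z\|_{18}^2$ as long as $\|Z\|_{18}\le1$.

Let $y_j$ be the supremum of $\|Z\|_j$ over an interval $[R,t]$ on which $\|Z\|_{18}\le1$, and put
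$y_{-1}=0$. Apply $\Gamma^\beta$ to the equation. Duhamel's formula, Lemma \ref{L:lin}, \eqref{n5}
and \eqref{omega} give
\[
y_j\le C^n\big(y_{j-1}+y_{18}^2+\mathrm{Err}\big),\qquad0\le j\le18 .
\]
Hence $y_{18}\le C_1^n(y_{18}^2+\mathrm{Err})$ for a constant $C_1\ge2$. We now fix $\Lambda$ and the
exponent $p$ in Lemma \ref{L:approx} so large that $\mathrm{Err}\le C_1^{-4n}$ for all large $n$. The
bound $y_{18}\le C_1^{-2n}$ then improves itself to $y_{18}\le2C_1^{-3n}$, and each jump is at most
$C_1^{-4n}$. By a continuity argument, $U$ exists on $[R,t_*]$ and
\begin{equation}\label{close}
\|U(t_*)-V(t_*)\|_{L^\infty}\les C_1^{-2n}.
\end{equation}

Put $u_n(t,x)=U(t+R,x,0,0)$ and $T_n=t_*-R$. The initial profiles are motions of $\eta\psi_*$. By
Lemma \ref{L:gain} and the proof of Lemma \ref{L:talbot}, $u_n(0)$ is a $(2k+1)$-band-limited
trigonometric polynomial with frequencies in $N^{-1}(\Z^d+(\Z^2\cdot\al)\ee_1)$. By \eqref{weyl},
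\[
\|u_n(0)\|_{L^\infty}\le C^nR^{-1/2}\le\Lambda^{-n/4}.
\]
By \eqref{induct}, the line $\ell_\emptyset=0$ enters the last window alone, with profile
$\cS\phi_n$. It has a bump at the origin. By \eqref{observe}, \eqref{far} and \eqref{close},
\[
u_n(T_n)=\eta D^n\psi'+O(2^{-n})\quad\text{on }Q_0,\qquad\|\psi'-\psi_*\|_{H^1}\le2\sigma .
\]

Finally, we rescale. Let $\rho_0=1+(2k+1)/\eps$. The ratios $T_{n+1}/T_n$ are bounded, so every large
$T$ can be written as $\rho^2T_n$ with $\rho_0\le\rho\les_\Lambda\rho_0$. The solution
$u(t,x)=\rho^{-1/k}u_n(\rho^{-2}t,\rho^{-1}x)$ has $\eps$-band-limited data of the required type. By
\eqref{lower},
\[
\|u(T)\|_{L^{2k+2}(Q_0)}\gtrsim_\eps\lambda^{n(\frac1k-\frac d{2k+2})},\qquad
\|u(T)\|_{L^2(Q_0)}\les_\eps\lambda^{n(\frac1k-\frac d2)}+2^{-n}.
\]
In the cases \eqref{cases}, the first exponent is positive and the second is negative. Since
$T\le\Lambda^{33n}$ for large $n$, the theorem holds with any sufficiently small
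$\delta=\delta(d,k)>0$.
\end{proof}

\section{Growth for all large times}\label{S:global}

\begin{proof}[Proof of Theorem \ref{T1}]
In the cases \eqref{cases}, the equation is energy-subcritical. Smooth data that have the same period
in each variable have global smooth solutions, which depend smoothly on the data. This follows from
the local theory in \cite{Bo1} and the conservation laws. Schwartz data have global solutions in
$C(\R;H^s)$ for every $s$; see \cite{Caz}.

\smallskip\noindent\emph{Step 1: localization.}
Let $T$ be large, and let $f$ be the periodic datum from Theorem \ref{T3}, with $\eps/2$ in place of
$\eps$. For $0\le c\le1$, let $u(t,x;c)$ be the solution with data $cf$. Choose a band-limited
Schwartz function $\zeta$ with $0\le\zeta\le1$ and $\zeta(0)=1$. The functions
$v_\rho(t,x)=u(t,x;\zeta(x/\rho))$ are bounded in $C([0,T];C_b^\infty)$, and they solve NLS up to an
error $O(\rho^{-1})$ in this space. By Lemma \ref{L:cont}\,(i), the solutions with data
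$\zeta(\cdot/\rho)f$ converge locally uniformly to $u(\,\cdot\,;1)$. For large $\rho$, this gives an
$\eps$-band-limited Schwartz datum, bounded by $T^{-\delta}$, whose solution is $t^\delta$-peaked on a
fixed cube for all $t$ near $T$.

By compactness, we obtain compact intervals $K_1,K_2,\dots$ covering a half-line $[t_0,\infty)$, unit
cubes $Q_j$, and global solutions $w_j$ such that $w_j(t)$ is $t^\delta$-peaked on $Q_j$ for
$t\in K_j$. Their data are $\eps$-band-limited Schwartz functions with
\[
\|w_j(0)\|_{L^\infty}\le\eps/2,\qquad\|w_j(0)\|_{L^\infty}\to0 .
\]
By Bernstein's inequality and Lemma \ref{L:cont}\,(i),
\begin{equation}\label{wsmall}
w_j\to0\quad\text{in }C([-T,T];C_b^\infty)\quad\text{for every }T .
\end{equation}
Choose $\epsilon_j>0$ with $\epsilon_1\le\eps/8$ and $\epsilon_{j+1}\le\epsilon_j/2$, so that for
$t\in K_j$ every function within $4\epsilon_j$ of $w_j(t)$ in $L^\infty(Q_j)$ is $t^\delta$-peaked.
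Choose increasing times $S_j\ge j$ with $K_j\subset[0,S_j]$.

\smallskip\noindent\emph{Step 2: superposition.}
Let $u_0=0$, and let $u_j$ be the global solution with the Schwartz data
$u_{j-1}(0)+w_j(0,\cdot-x_j)$, where $x_j$ is chosen as follows. On $[-S_j,S_j]$, the functions
$u_{j-1}$ and $w_j$ and all their derivatives tend to zero uniformly at spatial infinity. By Lemma
\ref{L:cont}\,(i),
\[
u_j-u_{j-1}-w_j(\cdot,\cdot-x_j)\to0\quad\text{in }C([-S_j,S_j];C_b^\infty)
\quad\text{as }|x_j|\to\infty .
\]
We first choose a large ball $B_j$ about the origin, of radius at least $j$, containing the cubes
$Q_i+x_i$ for $i<j$. We then choose $x_j$ far away, with $Q_j+x_j$ disjoint from $B_j$. In this way we
arrange that, for $|t|\le S_j$ and $|\beta|\le j$,
\begin{align*}
|\partial_x^\beta(u_j-u_{j-1})|&\le2\epsilon_j\quad\text{on }B_j,\\
|\partial_x^\beta(u_j-w_j(\cdot,\cdot-x_j))|&\le2\epsilon_j\quad\text{outside }B_j .
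\end{align*}
By the first inequality, $u_j$ converges locally uniformly, with all spatial derivatives, to a
classical solution $u$ on $\R\times\R^d$. The two inequalities together give
\[
\|\partial_x^\beta u_j(t)\|_{L^\infty}\le
\max\big(\|\partial_x^\beta u_{j-1}(t)\|_{L^\infty},\|\partial_x^\beta w_j(t)\|_{L^\infty}\big)
+2\epsilon_j .
\]
By \eqref{wsmall}, each spatial derivative of $u$ is bounded on every strip $[-T,T]\times\R^d$. The
equation then gives $u\in C(\R;C_b^\infty)$. The datum $u(0)$ is $\eps$-band-limited and bounded by
$\eps/2+4\epsilon_1\le\eps$. Finally, for $t\in K_j$,
\[
|u(t)-w_j(t,\cdot-x_j)|\le\sum_{i\ge j}2\epsilon_i\le4\epsilon_j\quad\text{on }Q_j+x_j .
\]
Hence $u(t)$ is $t^\delta$-peaked for every $t\ge t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $d$ is arbitrary, subject to $dk\ge3$. Choose $\eps\in(0,1)$ and a Schwartz function $\kappa$ with
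$\ft\kappa\,\ft g=1$ on $\{|\xi|\le\eps\}$. By Poisson summation and the support condition on $\ft g$,
\[
\sum_{\nu\in\Z^d}e^{i\xi\cdot\nu}g(x-\nu)=\ft g(\xi)e^{i\xi\cdot x},\qquad|\xi|\le\eps .
\]
Let $f_T$ be the datum from Theorem \ref{T3}, and let $u_T$ be its solution. Then
\[
f_T=\sum_\nu a_\nu^T\,g(\cdot-\nu),\qquad a^T_\nu=(\kappa*f_T)(\nu).
\]
For $T\ge t_0(g)$, we have $|a^T_\nu|\le\|\kappa\|_{L^1}T^{-\delta}\le1$.

Almost surely, the shifts of $(a_\nu)$ are dense, for the product topology, among all sequences with
values in the closed unit disc. Indeed, each set in a countable base of cylinder sets has positive
probability, and disjoint blocks of coefficients are independent. Fix such a sample, and let
$T\ge t_0$ lie in the lifespan of its solution $u$. There are $\nu_\rho\in\Z^d$ such that
$f(\cdot+\nu_\rho)\to f_T$ locally uniformly. The translates of $u$ are bounded in
$C([0,T];C_b^\infty)$, so Lemma \ref{L:cont}\,(ii) gives $u(T,\cdot+\nu_\rho)\to u_T(T)$ locally
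uniformly. The limit is $T^\delta$-peaked, and the inequalities defining a peak are strict. Therefore
$u(T)$ is $T^\delta$-peaked.
\end{proof}

\end{document}
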